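# A short self-contained proof of the exponential lower bound for implicational logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeřábek proved that certain intuitionistic implicational tautologies $\tau_n$ require $2^{\Omega(n^{1/8})}$ lines in dag-like natural deduction. His proof turns a derivation into a monotone circuit and then quotes a circuit lower bound. We give a direct proof from two short inductions. It uses no circuits, no interpolation, no Kripke semantics and no quoted lower bound. For the same formulas and the same proof system, it gives $2^{\Omega(n^{1/4})}$ lines.

## 1. Introduction

### Previous results

Hrubeš [6, 7] proved the first exponential lower bounds on the number of lines in intuitionistic Frege proofs. Jeřábek extended them to logics of unbounded branching [9] and to purely implicational tautologies [10].

The simplest proof I know for implicational logic is Jeřábek's later one [11]. Its main result, Theorem 3.12, states that the Colouring–Cocolouring tautologies $\tau_n$ need $2^{\Omega(n^{1/8})}$ lines, and hence $2^{\Omega(|\tau_n|^{1/20})}$ lines, in the dag-like natural deduction system $\mathrm{NM}_\to$. That proof has four stages:

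1. a disjunction property, proved with Kleene's slash;
2. a monotone circuit of size $O(t^3)$ computing a closure operator associated with a $t$-line proof;
3. a monotone interpolation theorem;
4. the monotone circuit lower bound of Hrubeš and Pudlák [8], which is quoted and itself rests on a general criterion of Jukna.

See [2] for a survey of this approach.

The fourth stage has since been strengthened. De Rezende and Vinyals [16] obtain $2^{n^{1/4-o(1)}}$, which transfers to $\tau_n$ [11, §4]. Beame and Whitmeyer [3] obtain $2^{\Omega(n^{1/4})}$ for the corresponding collision-finding problem in dag-like communication complexity. For other tautologies $\varphi$, bounds up to $2^{|\varphi|^{1/3-o(1)}}$ are sketched in [11, §4].

### What is new

The contribution is a simpler proof. I do not claim a record exponent. We keep a short form of the first stage (Lemma 1). The other three stages, including the proof of the quoted circuit bound, are replaced by one elementary counting lemma (Lemma 2), applied directly to the lines of the derivation. The result is as follows, with the definitions given in Section 2.

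**Theorem.** *Let $n\ge2$, $k=\lceil\sqrt n\rceil-1$ and $m=\lfloor\sqrt k/2\rfloor$. The formula $\tau_n$ is an intuitionistic implicational tautology, and every $\mathrm{NM}_\to$-proof of it has more than $2^{m-1}$ lines.*

Since $m=\frac12n^{1/4}-O(1)$ and $|\tau_n|=O(n^{5/2})$, every proof has $2^{\Omega(n^{1/4})}$ lines, and hence $2^{\Omega(|\tau_n|^{1/10})}$ lines. This implies both assertions of [11, Theorem 3.12].

### Sources of the ideas

Lemma 1 is the disjunction property of [11], reproved with Aczel's form [1] of Kleene's slash [14].

Lemma 2 is a monotone switching argument in the tradition of Haken [5], Berg and Ulfberg [4], and Jukna [12], who builds on Sipser's finite limits. We prove it for a whole decreasing chain of sets at once. This lets us dispense with an induction over the gates of a circuit.

The plan of constructing a set that respects every step of a short derivation but omits its goal comes from the fusion method of Razborov [15] and Karchmer [13].

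## 2. The proof system and the tautologies

Formulas are built from variables using $\to$, which associates to the right. For a finite sequence $\Gamma=\langle\varphi_1,\dots,\varphi_s\rangle$, we write $\Gamma\to\psi$ for $\varphi_s\to\dots\to\varphi_1\to\psi$. If $\Gamma$ is empty, this is just $\psi$. Put $[n]=\{0,\dots,n-1\}$.

An **$\mathrm{NM}_\to$-derivation** is a finite directed acyclic graph with a unique sink, called the root. Each node, or *line*, $x$ is labelled with a formula $\gamma_x$ and has a set $A_x$ of open assumptions. There are three kinds of nodes:

- A *leaf* has no premises, and $A_x=\{\gamma_x\}$.
- An *introduction* has one premise $y$, with $\gamma_x=(\varphi\to\gamma_y)$ and $A_x=A_y\setminus\{\varphi\}$.
- An *elimination* has two premises $y,z$, with $\gamma_z=(\gamma_y\to\gamma_x)$ and $A_x=A_y\cup A_z$.

The derivation is a **proof** of the label of its root if the root has no open assumptions. By induction, $A_x$ consists of the labels of those leaves that have a path to $x$ on which their label is not discharged. So this definition agrees with the one by threads in [11].

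Fix $n$, $k$ and $m$ as in the Theorem, and note that $k^2<n$. With $i,j$ ranging over $[n]$ and $l$ over $[k]$, put

$$
\begin{aligned}
\alpha&=\big\langle\langle q_{il}\to v\rangle_l\to v\big\rangle_i\to\langle q_{il}\to q_{jl}\to p_{ij}\to v\rangle_{i<j,\,l}\to v,\\
\alpha'&=\big\langle\langle r_{il}\to w\rangle_l\to w\big\rangle_i\to\langle r_{il}\to r_{jl}\to p'_{ij}\to w\rangle_{i<j,\,l}\to w,\\
\delta_{ij}&=(p_{ij}\to u)\to(p'_{ij}\to u)\to u,\\
\tau_n&=\langle\delta_{ij}\rangle_{i<j}\to(\alpha\to u)\to(\alpha'\to u)\to u.
\end{aligned}
$$

These are the formulas $\tau_n$ of [11]. They have size $O(n^2k)=O(n^{5/2})$ and express that a graph on $[n]$ and its complement cannot both be $k$-colourable.

**Proof that $\tau_n$ is a tautology.** We reason in ordinary natural deduction. An assumption $\langle\varphi_l\to\psi\rangle_l\to\psi$ permits argument by cases: to derive $\psi$, it suffices to derive it from each $\varphi_l$ separately.

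Assume all $\delta_{ij}$, together with $\alpha\to u$ and $\alpha'\to u$. We must derive $u$. By cases, we may assume $p_{ij}$ for the edges of some graph $G$ on $[n]$, and $p'_{ij}$ for its non-edges. If $G$ and its complement had proper $k$-colourings $c$ and $d$, then $i\mapsto(c(i),d(i))$ would be injective, contradicting $k^2<n$. By symmetry, suppose that $G$ has no proper $k$-colouring.

It suffices to derive $\alpha$, so assume its antecedents and aim for $v$. By cases, we may assume $q_{i,c(i)}$ for all $i$, for some $c\colon[n]\to[k]$. Some edge $ij$ of $G$ has $c(i)=c(j)=l$. The antecedent $q_{il}\to q_{jl}\to p_{ij}\to v$ then yields $v$. ∎

## 3. Two lemmas

### The logical lemma

Fix a proof $\Pi$ of $\tau_n$. Call a set $P$ of formulas **closed** if, for every node $x$ of $\Pi$,

$$A_x\subseteq P\implies\gamma_x\in P.$$

An intersection of closed sets is closed. Since the rules are classically sound, the set of formulas true under any Boolean assignment is closed.

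**Lemma 1.** *Suppose a closed set $P$ contains every formula of the form $\Gamma\to u$, and contains $p_{ij}$ or $p'_{ij}$ for each $i<j$. Then $P$ contains $\alpha$ or $\alpha'$.*

*Proof.* Define $T\subseteq P$ by recursion on formulas. A variable is in $T$ if and only if it is in $P$ and is not $u$. For implications, put

$$(\varphi\to\psi)\in T\iff(\varphi\to\psi)\in P\ \text{ and }\ (\varphi\notin T\text{ or }\psi\in T).$$

We show by induction along $\Pi$ that $A_x\subseteq T$ implies $\gamma_x\in T$. For leaves this is trivial. For eliminations it holds because $T$ is closed under modus ponens. Let $x$ be an introduction with $\gamma_x=(\varphi\to\gamma_y)$ and $A_x\subseteq T$. Then $\gamma_x\in P$, because $P$ is closed. If $\varphi\in T$, then $A_y\subseteq T$, so $\gamma_y\in T$ by induction. Hence $\gamma_x\in T$.

At the root we get $\tau_n\in T$. Since $u\notin T$ and all formulas $\Gamma\to u$ lie in $P$, induction on the length of $\Gamma$ gives

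$$(\Gamma\to u)\in T\iff\text{some member of }\Gamma\text{ is not in }T.$$

Now apply this equivalence repeatedly. For each $i<j$, one of $p_{ij},p'_{ij}$ is in $T$. So one of $p_{ij}\to u$ and $p'_{ij}\to u$ is not in $T$, and therefore $\delta_{ij}\in T$. As $\tau_n\in T$, one of $\alpha\to u$ and $\alpha'\to u$ is not in $T$. Thus $\alpha$ or $\alpha'$ lies in $T\subseteq P$. ∎

### The counting lemma

Let $\Omega$ be the set of all maps $[n]\to[k]$, called *colourings*, and let $\mu$ be the uniform probability measure on $\Omega$. Call $S\subseteq[n]$ **small** if $|S|\le2m$. A small set contains at most $m(2m-1)<k/2$ unordered pairs.

Two colourings $c,d$ **collide in $S$** if there are distinct $i,j\in S$ with $c(i)=c(j)$ and $d(i)=d(j)$. This relation is symmetric and depends only on the restrictions of $c$ and $d$ to $S$. For $X\subseteq\Omega$, define

$$X^*=\{d\in\Omega:\text{there is a small }S\text{ such that every }c\in X\text{ collides with }d\text{ in }S\}.$$

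We call such an $S$ a *witness* for $d\in X^*$. Clearly $\varnothing^*=\Omega$, and

$$X\subseteq Y\implies Y^*\subseteq X^*.\tag{1}$$

A random colouring repeats a colour on a given small set with probability less than $\frac k2\cdot\frac1k=\frac12$. Therefore

$$\mu(X)\ge\tfrac12\implies X^*=\varnothing.\tag{2}$$

The next lemma says that $X\subseteq X^{**}$ holds up to an exponentially small error, even along a whole chain.

**Lemma 2.** *If $\Omega\supseteq X_1\supseteq\dots\supseteq X_N$, then the set $B=\bigcup_s(X_s\setminus X_s^{**})$ satisfies $\mu(B)\le2^{-m}$.*

*Proof.* We prove the following by induction on $h=0,\dots,m$. For every $S\subseteq[n]$ with $|S|\le2(m-h)$ and every $\sigma\colon S\to[k]$,

$$\Pr[\,c\in B\mid c\text{ extends }\sigma\,]\le2^{-h}.$$

The case $h=m$ is the lemma, and the case $h=0$ is trivial. Let $h\ge1$. We may assume that some member of $B$ extends $\sigma$.

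Call a colouring *free* if it does not collide with $\sigma$ in $S$. If $c\in X_s\setminus X_s^{**}$ extends $\sigma$, then $X_s^*$ contains a free colouring, since otherwise $S$ would witness $c\in X_s^{**}$. Let $s_0$ be the least index such that $X_{s_0}^*$ contains a free colouring. Fix a free $d\in X_{s_0}^*$ and a witness $W$ for it. These choices depend only on $\sigma$.

By the minimality of $s_0$, every $c\in B$ extending $\sigma$ lies in some $X_s$ with $s\ge s_0$, and hence in $X_{s_0}$. So $c$ collides with $d$ in $W$. It does not collide with $d$ in $S$, because $d$ is free. Thus

$$c(i)=c(j)\quad\text{for some pair }\{i,j\}\subseteq W\text{ with }\{i,j\}\not\subseteq S.$$

There are fewer than $k/2$ such pairs. For each of them, a random extension $c$ of $\sigma$ satisfies $c(i)=c(j)$ with probability $1/k$. Conditional on any values of $c$ on $S\cup\{i,j\}$, the probability that $c\in B$ is at most $2^{-(h-1)}$, by the induction hypothesis. The union bound gives

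$$\Pr[\,c\in B\mid c\text{ extends }\sigma\,]\le\frac k2\cdot\frac1k\cdot2^{-(h-1)}=2^{-h}.\qquad∎$$

## 4. Proof of the lower bound

Suppose that $\Pi$ has $t\le2^{m-1}$ lines. Then $m\ge1$, so two-element sets are small. We construct a closed set that contradicts Lemma 1.

For each colouring $c$, define two Boolean assignments:

- Under $a_c$, the variable $q_{il}$ is true iff $c(i)=l$, and $p_{ij}$ is true iff $c(i)\ne c(j)$. The variable $v$ is false, and all other variables are true.
- Under $a'_c$, the variable $r_{il}$ is true iff $c(i)=l$, and $p'_{ij}$ is true iff $c(i)\ne c(j)$. The variable $w$ is false, and all other variables are true.

The assignment $a_c$ satisfies all antecedents of $\alpha$ and falsifies $v$, so it falsifies $\alpha$. Likewise, $a'_c$ falsifies $\alpha'$. For every formula $\varphi$, put

$$F_\varphi=\{c\in\Omega:a_c\text{ falsifies }\varphi\}.$$

**Step 1: discard exceptional colourings.** Start with $C=\Omega$. As long as there are a label $\varphi$ of $\Pi$ and a colouring

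$$c\in(C\cap F_\varphi)\setminus(C\cap F_\varphi)^{**},$$

delete $c$ from $C$ and charge it to $\varphi$.

For a fixed $\varphi$, the successive values of $C\cap F_\varphi$ form a decreasing chain. By Lemma 2, the colourings charged to $\varphi$ have total measure at most $2^{-m}$. The process therefore stops with $\mu(C)\ge1-t2^{-m}\ge\frac12$.

Using this final $C$, write $X_\varphi=C\cap F_\varphi$ for every formula $\varphi$. Then

$$X_\varphi\subseteq X_\varphi^{**}\quad\text{for every label }\varphi\text{ of }\Pi.\tag{3}$$

**Step 2: choose one colouring.** For each node $x$, put

$$Z_x=\bigcap_{\varphi\in A_x}X_\varphi^*,$$

where the empty intersection is $\Omega$. By Lemma 2 with $N=1$, the $t$ sets $Z_x\setminus Z_x^{**}$ have total measure at most $t2^{-m}\le\frac12$. Choose a colouring $d$ outside all of them, and let

$$Q=\{\varphi:d\in X_\varphi^*\}.$$

Informally, $\varphi\in Q$ says that a few variables $p_{ij}$ with $d(i)=d(j)$ together imply $\varphi$ on all assignments $a_c$ with $c\in C$.

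We claim that $Q$ is closed. Suppose $A_x\subseteq Q$. Then $d\in Z_x$, so $d\in Z_x^{**}$ by the choice of $d$. Classical soundness, (3) and (1), in that order, give

$$X_{\gamma_x}\ \subseteq\ \bigcup_{\varphi\in A_x}X_\varphi\ \subseteq\ \bigcup_{\varphi\in A_x}X_\varphi^{**}\ \subseteq\ Z_x^*.$$

By (1) again, $d\in Z_x^{**}\subseteq X_{\gamma_x}^*$. Thus $\gamma_x\in Q$, as claimed.

**Step 3: apply Lemma 1.** The set

$$P=\{\varphi\in Q:a'_d\text{ satisfies }\varphi\}$$

is closed, being an intersection of two closed sets. It has the following properties.

- *Every formula $\Gamma\to u$ is in $P$.* Such a formula is true under $a'_d$ and under every $a_c$, and $\varnothing^*=\Omega$.
- *If $d(i)\ne d(j)$, then $p'_{ij}\in P$.* This variable is also true under $a'_d$ and under every $a_c$.
- *If $d(i)=d(j)$, then $p_{ij}\in P$.* This variable is true under $a'_d$. Every $c\in X_{p_{ij}}$ has $c(i)=c(j)$, so $\{i,j\}$ witnesses $d\in X_{p_{ij}}^*$.
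- *$\alpha\notin P$.* We have $X_\alpha=C$, and $C^*=\varnothing$ by (2).
- *$\alpha'\notin P$.* The assignment $a'_d$ falsifies $\alpha'$.

This contradicts Lemma 1. Hence $t>2^{m-1}$, and the Theorem is proved. ∎

**Remark.** The same bound holds, up to a constant factor, for the usual Frege system for intuitionistic implicational logic. Modus ponens is the elimination rule, and every axiom instance has an $\mathrm{NM}_\to$-proof with a bounded number of lines.

## References

The references are given for credit and comparison. No result from them is used in the proofs.

1. P. Aczel, Saturated intuitionistic theories, in *Contributions to Mathematical Logic*, North-Holland, 1968.
2. A. Akbar Tabatabai, Proof complexity and feasible interpolation, arXiv:2505.03002, 2025.
3. P. Beame and M. Whitmeyer, Multiparty communication complexity of collision-finding and cutting planes proofs of concise pigeonhole principles, *ICALP* 2025.
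4. C. Berg and S. Ulfberg, Symmetric approximation arguments for monotone lower bounds without sunflowers, *Computational Complexity* 8 (1999), 1–20.
5. A. Haken, Counting bottlenecks to show monotone P ≠ NP, *FOCS* 1995.
6. P. Hrubeš, A lower bound for intuitionistic logic, *Annals of Pure and Applied Logic* 146 (2007), 72–90.
7. P. Hrubeš, On lengths of proofs in non-classical logics, *Annals of Pure and Applied Logic* 157 (2009), 194–205.
8. P. Hrubeš and P. Pudlák, Random formulas, monotone circuits, and interpolation, *FOCS* 2017.
9. E. Jeřábek, Substitution Frege and extended Frege proof systems in non-classical logics, *Annals of Pure and Applied Logic* 159 (2009), 1–48.
10. E. Jeřábek, Proof complexity of intuitionistic implicational formulas, *Annals of Pure and Applied Logic* 168 (2017), 150–190.
11. E. Jeřábek, A simplified lower bound for implicational logic, *Bulletin of Symbolic Logic* 31 (2025); arXiv:2303.15090.
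12. S. Jukna, Combinatorics of monotone computations, *Combinatorica* 19 (1999), 65–85.
13. M. Karchmer, On proving lower bounds for circuit size, *Structure in Complexity Theory* 1993.
14. S. C. Kleene, Disjunction and existence under implication in elementary intuitionistic formalisms, *Journal of Symbolic Logic* 27 (1962), 11–18.
15. A. A. Razborov, On the method of approximations, *STOC* 1989.
16. S. F. de Rezende and M. Vinyals, Lifting with colourful sunflowers, *CCC* 2025.
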